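\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\um}{\mathcal{U}_{\m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}

\begin{document}

\title{Exact Schur-Horn theorems for abelian tuples in II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a masa in a separable II$_1$ factor $\m$, and let $b$ be a tuple of $n$ commuting selfadjoint elements of $\m$. We show that
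\[
E_\A\big(\overline{\um(b)}\big)=\{a\in(\A^{sa})^n:\ a\prec b\}
\]
if and only if the joint distribution of $b$ is purely atomic or is carried by a line, and that the closure can be dropped exactly in the atomic case. In particular, the multivariable carpenter conjecture of Massey and Ravichandran is true. The positive results hold for every subalgebra of uniform infinite index, and they characterize these subalgebras. We also describe the expectations of an unclosed selfadjoint orbit, and the diagonals of any closed normal orbit with respect to the generator masa of a free group factor.
\end{abstract}

\maketitle

\section{Introduction}

The possible diagonals of a selfadjoint matrix were determined by I. Schur \cite{schur} in 1923 and A. Horn \cite{horn} in 1954: a real vector is the diagonal of some unitary conjugate of $B\in M_n(\CC)^{sa}$ precisely when it is majorized by the list of eigenvalues of $B$.

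Following Kadison's carpenter problem for projections \cite{kad}, Arveson and Kadison \cite{AK} asked for the analogous statement for a masa $\A$ in a II$_1$ factor $\m$. If $\Omega_\A(b)$ denotes the set of selfadjoint elements of $\A$ majorized by $b\in\m^{sa}$, and $\um(b)$ the unitary orbit of $b$, their question was whether
\begin{equation}\label{SH}
E_\A\big(\overline{\um(b)}\big)=\Omega_\A(b).
\end{equation}
Argerami and Massey \cite{AM} proved that $E_\A(\um(b))$ is $\sigma$-strongly dense in $\Omega_\A(b)$ for every diffuse abelian $\A$. After further progress in \cite{DFHS,BR}, Ravichandran \cite{rav} gave a proof of \eqref{SH}.

The problem has been extended in two directions. The first, which goes back to Popa \cite{popa89}, replaces $\A$ by an arbitrary subalgebra $\N$. When $\N$ has uniform infinite index, approximate results were obtained by Popa \cite{popa19} and Jeong \cite{jeong}. Very recently Bisch and C\'aceres \cite{BC} proved that if $\N$ is a subfactor of uniform infinite index, then each positive contraction in $\N$ is the expectation of a projection.

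The second direction replaces $b$ by a normal operator or, more generally, by a tuple of commuting selfadjoint operators. Massey and Ravichandran \cite{MR} proved that $E_\A(\um(b))$ is still norm dense in $\Omega_\A(b)$, and they solved the problem exactly when both $b$ and the prescribed diagonal have finite spectrum; related approximate results are due to Kennedy and Skoufranis \cite{KS}. It is also shown in \cite{MR} that \eqref{SH} can fail for tuples, and the nature of the obstruction is left open there. So is the \emph{multivariable carpenter conjecture}: every tuple of positive contractions in $\A$ is the expectation of a tuple of commuting projections.

In this paper we determine the range of validity of the exact theorem. For any masa with separable predual, \eqref{SH} holds if and only if the distribution of $b$ is purely atomic or is carried by a line, and it holds without the closure if and only if that distribution is purely atomic (Theorem \ref{dichotomy}). The positive statements need neither separability nor commutativity of the subalgebra. They hold for every $\N$ of uniform infinite index, and the atomic case holds for no other $\N$ (Theorem \ref{index}). This proves the conjecture above (Corollary \ref{carpenter}). In one variable we obtain the full Schur-Horn theorem for all such $\N$, together with a description of $E_\N(\um(b))$ in which no closure is taken (Theorem \ref{onevar}); this contains \eqref{SH} and the theorem of Bisch and C\'aceres.

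All the positive results follow from one sufficient condition on the distributions of $b$ and of the prescribed diagonal (Theorem \ref{criterion}). For normal operators this condition is best possible, since it is also necessary in the generator masa of a free group factor (Theorem \ref{normal}). The analytic ingredient is a local theorem for tuples that need not commute (Theorem \ref{local}). As in \cite{BC}, the difficulty is to pass from approximate solutions to exact ones. We do so by minimizing a perturbation of the error over the unitary group and examining the second derivative at the minimum.

\section{Preliminaries}

We fix a II$_1$ factor $\m$ with tracial state $\tau$ and unitary group $\um$, and we write $\|x\|_2=\tau(x^*x)^{1/2}$. A subalgebra $\N\subset\m$ is always a unital von Neumann subalgebra, and $E_\N$ is the trace preserving conditional expectation onto it. Corners carry their normalized traces. A bar denotes norm closure, $1_\Delta$ is the characteristic function of $\Delta$, and $\|\nu\|$ is the total mass of a positive measure $\nu$.

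A \emph{tuple} is a finite list $x=(x_1,\dots,x_n)$ of selfadjoint elements. Linear maps act on tuples entrywise, so that $\varphi(x)\in\RR^n$ for a state $\varphi$, and $\um(x)=\{uxu^*:u\in\um\}$. We put
\[
\|x\|=\Big\|\sum_k x_k^2\Big\|^{1/2},\qquad \|x\|_2=\Big(\sum_k\|x_k\|_2^2\Big)^{1/2}.
\]
By the Cauchy-Schwarz inequality, $|\varphi(x)|\le\|x\|$ and
\begin{equation}\label{CS}
\Big|\varphi\Big(\sum_k x_ky_k\Big)\Big|\le\varphi\Big(\sum_k x_k^2\Big)^{1/2}\|y\|.
\end{equation}

\subsection{Joint majorization and dilations}

A tuple $b$ is \emph{abelian} if its entries commute. Its \emph{distribution} is then the compactly supported probability measure $\mu_b(\Delta)=\tau(1_\Delta(b))$ on $\RR^n$. Cutting $\RR^n$ into small cubes and conjugating the corresponding spectral projections, one sees that $\overline{\um(b)}$ is the set of abelian tuples with distribution $\mu_b$.

For abelian $n$-tuples, $a\prec b$ means that $\tau(f(a))\le\tau(f(b))$ for every convex $f:\RR^n\to\RR$; see \cite{AM08,MR} for equivalent forms. When $n=1$ this is the usual majorization. We let $\Omega_\N(b)$ be the set of abelian tuples $a$ in $\N$ with $a\prec b$.

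A \emph{dilation} from a measure $\mu$ to a measure $\nu$ on $\RR^n$ is a Borel family of probability measures $(\pi_x)_{x\in\RR^n}$ such that
\[
\int\pi_x\,d\mu(x)=\nu,\qquad \int y\,d\pi_x(y)=x\quad\text{for $\mu$-a.e. }x.
\]
By Strassen's theorem \cite{strassen}, $a\prec b$ if and only if there is a dilation from $\mu_a$ to $\mu_b$. We denote by $V_\pi(x)$ the affine hull of $\supp\pi_x$. It equals $x+\ran C(x)$, where $C(x)$ is the covariance matrix of $\pi_x$.

\begin{fed}
A dilation $\pi$ is of \emph{countable type} if, outside a $\mu$-null set, $V_\pi$ takes only countably many values. It is \emph{admissible} if, outside a $\mu$-null set, $V_\pi$ takes only countably many values other than single points.
\end{fed}

\begin{lem}\label{induced}
Let $a,c$ be abelian $n$-tuples. There is a probability measure $\Pi$ on $\RR^n\times\RR^n$ such that $f(x)g(y)\mapsto f(a)g(c)$, for $f,g$ bounded and Borel, extends to an isometry $L^2(\Pi)\to L^2(\m)$. If $a=E_\N(c)$, then the disintegration of $\Pi$ over the first variable is a dilation from $\mu_a$ to $\mu_c$; in particular $a\prec c$.
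\end{lem}

\begin{proof}
Left multiplication by the entries of $a$ commutes with right multiplication by those of $c$. Let $\Pi$ be the joint spectral measure of these $2n$ operators at the vector $1\in L^2(\m)$. If $a=E_\N(c)$, then $\tau(f(a)c)=\tau(f(a)a)$ for all $f$, and this is the barycenter condition.
\end{proof}

We call this the dilation \emph{induced} by $c$. The lemma gives $E_\N(\overline{\um(b)})\subset\Omega_\N(b)$ whenever $\N$ is abelian or $n=1$, so only the opposite inclusion is at issue.

\subsection{Subalgebras of uniform infinite index}

Let $\langle\m,e_\N\rangle$ be the basic construction, with canonical trace $\Tr$. We use the following case of Popa's intertwining theorem.

\begin{teo}[{\cite[Theorem 2.1 and Corollary 2.3]{popa06}}]\label{popa}
For a subalgebra $\N\subset\m$ the following are equivalent.
\begin{enumerate}
\item There is a net $(v_\iota)$ in $\um$ with $\|E_\N(xv_\iota y)\|_2\to0$ for all $x,y\in\m$.
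\item Every nonzero projection in $\m'\cap\langle\m,e_\N\rangle$ has infinite trace.
\item There are no nonzero projections $p\in\m$, $f\in\N$, normal unital $*$-homomorphism $\theta:p\m p\to f\N f$ and nonzero partial isometry $v\in p\m f$ such that $xv=v\theta(x)$ for all $x\in p\m p$.
\end{enumerate}
\end{teo}

As in \cite{BC}, we then say that $\N$ has \emph{uniform infinite index}. Condition (3) shows that every abelian subalgebra has this property, and that it passes to $e\N e\subset e\m e$ for each nonzero projection $e\in\N$. By (2), irreducible subfactors of infinite index have it too.

\section{A local Schur-Horn theorem}

In this section $\N\subset\m$ has uniform infinite index and $E=E_\N$. The first lemma is a case of the variational principle of Borwein and Preiss \cite{BP}; we include the short proof.

\begin{lem}\label{varprin}
Let $F:\um\to[0,\infty)$ be $\|\cdot\|_2$-continuous and let $\eps>0$. There is $c\in\m$ with $\|c\|\le\eps$ such that $u\mapsto F(u)-2\re\tau(uc)$ attains its minimum on $\um$.
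\end{lem}

\begin{proof}
Put $F_0=F$. Given $F_j$, choose $u_j$ with $F_j(u_j)\le\inf F_j+8^{-j}$, and let
\[
F_{j+1}(u)=F_j(u)+\eps2^{-j-1}\|u-u_j\|_2^2 .
\]
Then $F_{j+1}(u_{j+1})\le F_j(u_j)+8^{-j-1}\le F_j(u_{j+1})+2\cdot8^{-j}$, whence $\|u_{j+1}-u_j\|_2^2\le4^{1-j}/\eps$. As $\um$ is complete for $\|\cdot\|_2$, the $u_j$ converge to a unitary $u_\infty$. The $F_j$ increase uniformly to $F_\infty(u)=F(u)+2\eps-2\re\tau(uc)$, where $c=\eps\sum_j2^{-j-1}u_j^*$. Hence $F_\infty(u_\infty)=\lim F_j(u_j)\le\inf F_\infty$.
\end{proof}

By the state with \emph{density} $r$, where $r\in\m^+$ and $\tau(r)=1$, we mean $\tau(r\,\cdot\,)$. The next lemma is the only place where the net of Theorem \ref{popa} is used.

\begin{lem}\label{states}
Let $b,z$ be $n$-tuples in $\m$, let $\kappa\ge0$, and put $g=\frac12\sum_k(z_kb_k+b_kz_k)$. Suppose that for all $h\in\m^{sa}$,
\begin{equation}\label{hessian}
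\sum_k\tau\big(z_k[h,[h,b_k]]\big)\le\sum_k\|E([h,b_k])\|_2^2+\kappa\|h\|_2^2 .
\end{equation}
Then, for all states $\varphi,\psi$ with densities in $\m$,
\begin{equation}\label{twostates}
\varphi(g)+\psi(g)-\varphi(z)\cdot\psi(b)-\varphi(b)\cdot\psi(z)\le\kappa .
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{hessian} equals $2\tau(gh^2)-2\sum_k\tau(z_khb_kh)$. Let $r,s$ be the densities of $\varphi,\psi$, let $Y=\{1,g,z_1,\dots,z_n,b_1,\dots,b_n\}$, and fix $\gamma>0$. By Dixmier's averaging theorem there are unitaries $u_1,\dots,u_L$ with
\[
\Big\|\frac1L\sum_l u_ls^{1/2}ys^{1/2}u_l^*-\psi(y)1\Big\|\le\gamma,\qquad y\in Y.
\]
Put $w_l=r^{1/2}v_\iota u_ls^{1/2}$, with $(v_\iota)$ as in Theorem \ref{popa}. For $x,y\in Y$ and every $\iota$,
\[
\Big|\frac1L\sum_l\tau(xw_lyw_l^*)-\varphi(x)\psi(y)\Big|\le\gamma\|x\| .
\]
Now average \eqref{hessian} over the $2L$ selfadjoint elements $w_l+w_l^*$ and $i(w_l-w_l^*)$. The average of $\tau(xhyh)$ is $\frac1L\sum_l\big(\tau(xw_lyw_l^*)+\tau(yw_lxw_l^*)\big)$, which is within $\gamma(\|x\|+\|y\|)$ of $\varphi(x)\psi(y)+\varphi(y)\psi(x)$. In particular the average of $\|h\|_2^2$ is within $2\gamma$ of $2$. Each $E([h,b_k])$ is a linear combination of terms $E(xv_\iota y)$ and their adjoints, with $x,y$ independent of $\iota$, so it tends to $0$ in $\|\cdot\|_2$. Taking the limit in $\iota$ and then letting $\gamma\to0$, we obtain \eqref{twostates} multiplied by $2$.
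\end{proof}

\begin{teo}\label{local}
Let $b$ be an $n$-tuple in $\m$ with $\tau(b)=0$, $\tau(b_kb_l)=\delta_{kl}$ and $\|b\|\le R$. If $a$ is an $n$-tuple in $\N$ with $\tau(a)=0$ and $\|a\|\le1/(40R^5)$, then $a\in E_\N(\um(b))$. Neither tuple is assumed to be abelian.
\end{teo}

\begin{proof}
Note that $1\le n=\|b\|_2^2\le R^2$. Let $\eps=1/(40R^5)$ and apply Lemma \ref{varprin} to $F(u)=\|E(ubu^*)-a\|_2$, obtaining $c$ and a minimizer $u$. Replacing $b$ by $ubu^*$ and $c$ by $uc$, we may assume that $u=1$. Put
\[
z=E(b)-a,\qquad \delta=\|z\|_2,\qquad Z=\max_k\|z_k\| ,
\]
and note that $\tau(z)=0$. We assume $\delta>0$ and derive a contradiction.

For $h\in\m^{sa}$, the curve $z(t)=E(e^{ith}be^{-ith})-a$ has $z'(0)=iE([h,b])$ and $z''(0)=-E([h,[h,b]])$. The function $\|z(t)\|_2-2\re\tau(e^{ith}c)$ is smooth near $0$ and has a minimum there. Its second derivative at $0$ is at most
\[
\frac1\delta\Big(\sum_k\tau\big(z_kz_k''(0)\big)+\|z'(0)\|_2^2\Big)+2\eps\|h\|_2^2 .
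\]
Since $z_k\in\N$, this gives \eqref{hessian} with $\kappa=2\eps\delta$. We now use \eqref{twostates} three times.

First take $\varphi=\psi=\tau$, which gives $\tau(g)\le\eps\delta$. On the other hand $\tau(g)=\delta^2+\sum_k\tau(z_ka_k)\ge\delta^2-\eps\delta$. Thus $\delta\le2\eps$, and so
\begin{equation}\label{first}
\tau(g)\ge-\eps\delta,\qquad \|E(b)\|_2\le3\eps .
\end{equation}

Next let $\varphi$ have any density in $\N$, and let $\psi$ have density $1\mp b_k/R$. Then $-\varphi(z)\cdot\psi(b)=\pm\varphi(z_k)/R$. As $\varphi=\varphi\circ E$, inequality \eqref{CS} gives
\[
\varphi(g)=\varphi\Big(\sum_l z_l^2\Big)+\re\varphi\Big(\sum_l z_la_l\Big)\ge-\eps\sqrt n\,Z\ge-\eps RZ .
\]
Since $\psi\le2\tau$, it also gives $|\psi(g)|\le\sqrt2\,R\delta$. Finally $|\varphi(b)|\le R$ and $|\psi(z)|\le\delta/R$. Therefore \eqref{twostates} yields
\[
|\varphi(z_k)|/R\le\eps RZ+\sqrt2\,R\delta+\delta+2\eps\delta\le\eps RZ+3R\delta .
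\]
Taking the supremum over $\varphi$ and $k$ we get $Z\le\eps R^2Z+3R^2\delta$, hence
\begin{equation}\label{second}
Z\le4R^2\delta .
\end{equation}

Lastly choose $k$ with $\|z_k\|_2^2\ge\delta^2/n\ge\delta^2/R^2$, and let $\varphi,\psi$ have densities $1\pm z_k/Z$ and $1\mp b_k/R$. Averaging \eqref{twostates} over the two choices of sign,
\[
2\tau(g)+\frac1{ZR}\Big(\|z_k\|_2^2+\sum_l\tau(z_kb_l)\,\tau(b_kz_l)\Big)\le2\eps\delta .
\]
In the sum over $l$ we may replace $b$ by $E(b)$, so by \eqref{first} its modulus is at most $9\eps^2\delta^2\le\delta^2/(2R^2)$. Using \eqref{first} again, and then \eqref{second},
\[
4\eps\delta\ge\frac{\delta^2}{2R^3Z}\ge\frac{\delta}{8R^5}=5\eps\delta ,
\]
which is absurd.
\end{proof}

The case $a=0$ is an exact form, for finite sets, of Popa's asymptotic orthogonalization theorem \cite{popa19}.

\begin{cor}\label{orth}
For any $x_1,\dots,x_m\in\m$ there is $u\in\um$ with $E_\N(ux_ju^*)=\tau(x_j)1$ for all $j$.
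\end{cor}

\begin{proof}
Apply Theorem \ref{local} to an orthonormal basis of the real span of the real and imaginary parts of the elements $x_j-\tau(x_j)1$.
\end{proof}

\section{Schur-Horn theorems for abelian tuples}

To pass from the local theorem to global ones we cut $b$ into pieces with prescribed moments. The lemma that allows this is a version of the purification theorem of Dvoretzky, Wald and Wolfowitz \cite{DWW}, proved by Lindenstrauss' extreme point argument \cite{lind}.

\begin{lem}\label{purify}
Let $\B\subset\m$ be a diffuse abelian subalgebra, let $(h_j)$ be a countable family in $\B^+$ with sum $1$, and let $W\subset\B^{sa}$ be a finite set containing $1$. There are projections $q_j\in\B$ with sum $1$ such that $\tau(q_jw)=\tau(h_jw)$ for all $j$ and all $w\in W$.
\end{lem}

\begin{proof}
The families $(y_j)$ in $\B^+$ with $\sum_jy_j\le1$ and $\tau(y_jw)=\tau(h_jw)$ for all $j,w$ form a nonempty convex set, compact in the product of the $\sigma$-weak topologies. Each of them has sum $1$, because $1\in W$. Let $(y_j)$ be an extreme point. If some $y_j$ is not a projection, then $y_jy_l\ne0$ for some $l\ne j$, so there are $\gamma>0$ and a nonzero projection $p\in\B$ with $y_j,y_l\ge\gamma p$. Since $\B p$ is infinite dimensional, it contains a selfadjoint $x\neq0$ with $\|x\|\le\gamma$ and $\tau(xw)=0$ for $w\in W$. Replacing $(y_j,y_l)$ by $(y_j\pm x,y_l\mp x)$ contradicts extremality.
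\end{proof}

\begin{teo}\label{criterion}
Let $\N\subset\m$ have uniform infinite index, let $a$ and $b$ be abelian $n$-tuples in $\N$ and $\m$ respectively, and let $\pi$ be a dilation from $\mu_a$ to $\mu_b$.
\begin{enumerate}
\item If $\pi$ is of countable type, then $a\in E_\N(\um(b))$.
\item If $\pi$ is admissible, then $a\in E_\N(\overline{\um(b)})$.
\end{enumerate}
\end{teo}

\begin{proof}
(1) Fix $r>\diam\supp\mu_b$, and let $C(x)$ be the covariance matrix of $\pi_x$. Up to a null set, we can partition $\RR^n$ into countably many Borel sets $X_j$ of positive $\mu_a$-measure such that, for $x\in X_j$,
\[
x\in V_\pi(x)=V_j,\qquad C(x)\ge\sigma_j^2P_j,\qquad \diam X_j\le\frac{\sigma_j^6}{40r^5}.
\]
Here $\sigma_j>0$, and $P_j$ is the orthogonal projection onto the linear subspace parallel to $V_j$. Indeed, we partition first by the value of $V_\pi$, then by the size of the least nonzero eigenvalue of $C(x)$, and then into small cubes.

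Let $e_j=1_{X_j}(a)\in\N$ and $\nu_j=\int_{X_j}\pi_x\,d\mu_a(x)$, so that $\sum_j\nu_j=\mu_b$. Apply Lemma \ref{purify} in a masa containing $b$, with $h_j=\frac{d\nu_j}{d\mu_b}(b)$. We get projections $q_j$ with sum $1$ that commute with $b$ and satisfy
\[
\tau(q_jf(b))=\int f\,d\nu_j\qquad\text{for all polynomials $f$ of degree at most }2.
\]
In particular $\tau(q_j)=\tau(e_j)$. After conjugating $b$ by a unitary we may assume that $q_j=e_j$ for all $j$.

Fix $j$ and work in $e_j\m e_j$. The tuples $ae_j$ and $be_j$ have the same trace $m_j\in V_j$. The covariance matrix $C_j$ of $be_j$ is that of $\nu_j/\|\nu_j\|$. This measure is carried by $V_j$, and its covariance dominates the average of $C(x)$ over $X_j$. Hence $\ran C_j=\ran P_j$ and $C_j\ge\sigma_j^2P_j$. It follows that the joint spectra of $(b-m_j)e_j$ and $(a-m_j)e_j$ both lie in $\ran P_j$.

If $P_j=0$ then $ae_j=be_j$, and we put $u_j=e_j$. Otherwise, in orthonormal coordinates on $\ran P_j$, put
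\[
\tilde b=C_j^{-1/2}(b-m_j)e_j,\qquad \tilde a=C_j^{-1/2}(a-m_j)e_j .
\]
Both tuples have trace $0$, the entries of $\tilde b$ are orthonormal, $\|\tilde b\|\le R:=r/\sigma_j$, and $\|\tilde a\|\le\diam X_j/\sigma_j\le1/(40R^5)$. Theorem \ref{local}, applied to $e_j\N e_j\subset e_j\m e_j$, provides a unitary $u_j$ of the corner with $E_\N(u_j\tilde bu_j^*)=\tilde a$. By linearity, $E_\N(u_jbu_j^*)=ae_j$. Then $u=\sum_ju_j$ is a unitary with $E_\N(ubu^*)=a$.

(2) Let $S=\{x:\pi_x=\delta_x\}$ and $e=1_S(a)$. If $e=1$ then $a\in\overline{\um(b)}$. Otherwise choose an abelian tuple $b'$ in $(1-e)\m(1-e)$ whose distribution is the normalization of $\int_{S^c}\pi_x\,d\mu_a(x)$. By (1), applied in this corner, we may take $E_\N(b')=a(1-e)$. The abelian tuple $ae+b'$ has distribution $\mu_b$ and expectation $a$.
\end{proof}

\begin{cor}\label{cases}
Let $\N\subset\m$ have uniform infinite index, let $b$ be an abelian tuple, and let $a\in\Omega_\N(b)$.
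\begin{enumerate}
\item If $\mu_a$ or $\mu_b$ is purely atomic, then $a\in E_\N(\um(b))$.
\item If $\mu_b$ is carried by a line, then $a\in E_\N(\overline{\um(b)})$.
\item In all cases, $ta+(1-t)\tau(b)\in E_\N(\um(b))$ for $0\le t<1$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\pi$ be any dilation from $\mu_a$ to $\mu_b$. If $\mu_a$ is purely atomic, $\pi$ is trivially of countable type. If $\mu_b$ is purely atomic, almost every $\pi_x$ is carried by the countable set of atoms of $\mu_b$, so $V_\pi(x)$ is the affine hull of at most $n+1$ of them, and again $\pi$ is of countable type. In case (2), almost every $V_\pi(x)$ is a point or the given line. For (3), assign to the point $tx+(1-t)\tau(b)$ the measure $t\pi_x+(1-t)\mu_b$. This is a dilation for which the affine hull is constantly that of $\supp\mu_b$.
\end{proof}

Part (3) contains the density theorems of \cite{AM} and \cite{MR} for II$_1$ factors. We show next that the hypothesis on $\N$ cannot be weakened. By contrast, the carpenter property for a single projection does not imply uniform infinite index \cite{BC}.

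\begin{teo}\label{index}
For a subalgebra $\N\subset\m$ the following are equivalent.
\begin{enumerate}
\item $\N$ has uniform infinite index.
\item $\Omega_\N(b)\subset E_\N(\um(b))$ for every abelian tuple $b$ with purely atomic distribution.
\item For all commuting $a_1,\dots,a_n\in\N^+$ with sum $1$, there are projections $p_1,\dots,p_n\in\m$ with sum $1$ such that $E_\N(p_k)=a_k$ for every $k$.
\end{enumerate}
\end{teo}

\begin{proof}
Corollary \ref{cases} shows that (1) implies (2). Assume (2), and choose projections $q_k$ with sum $1$ and $\tau(q_k)=\tau(a_k)$. If $\xi_1,\dots,\xi_n$ is the standard basis of $\RR^n$, then $\pi_x=\sum_kx_k\delta_{\xi_k}$ is a dilation from $\mu_a$ to $\mu_q$. Thus $a\prec q$, and (3) follows.

Assume (3), and let $f\in\m'\cap\langle\m,e_\N\rangle$ be a nonzero projection. Then $fe_\N\ne0$, since otherwise $f$ would vanish on $\m e_\N L^2(\m)$, whose span is dense. For each $n$ take projections $p_1,\dots,p_n$ with sum $1$ and $E_\N(p_k)=1/n$. The operators $n\,p_ke_\N p_k$ are mutually orthogonal projections, so
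\[
\Tr(f)\ge n\sum_k\Tr(fp_ke_\N p_k)=n\sum_k\Tr(fp_ke_\N)=n\Tr(fe_\N).
\]
Hence $\Tr(f)=\infty$, and Theorem \ref{popa} gives (1).
\end{proof}

\begin{cor}\label{carpenter}
Let $\N\subset\m$ have uniform infinite index; for instance, let $\N$ be a masa. For all commuting positive contractions $a_1,\dots,a_n\in\N$ there are commuting projections $p_1,\dots,p_n\in\m$ with $E_\N(p_k)=a_k$.
\end{cor}

\begin{proof}
The elements $a_J=\prod_{k\in J}a_k\prod_{k\notin J}(1-a_k)$, $J\subset\{1,\dots,n\}$, are positive, commute, and add up to $1$. Lift them to projections $p_J$ by Theorem \ref{index}, and put $p_k=\sum_{J\ni k}p_J$.
\end{proof}

In one variable we can say exactly when the closure of the orbit is needed. For selfadjoint $a\prec b$ let
\[
D(t)=\tau((b-t)_+)-\tau((a-t)_+),\qquad G=\{t\in\RR:\ D(t)=0,\ \mu_b(\{t\})=0\}.
\]
The function $D$ is nonnegative, $1$-Lipschitz and compactly supported. Its zeros act as barriers for dilations, as in \cite{BJ}. For masas, a splitting of the problem into a part solved by a unitary and an equimeasurable remainder appears in \cite{rav}.

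\begin{teo}\label{onevar}
Let $\N\subset\m$ have uniform infinite index and let $b\in\m^{sa}$. Then
\[
E_\N\big(\overline{\um(b)}\big)=\Omega_\N(b).
\]
An element $a\in\Omega_\N(b)$ belongs to $E_\N(\um(b))$ if and only if there is $w\in\um$ with $w1_\Delta(b)w^*=1_\Delta(a)$ for every Borel set $\Delta\subset G$.
\end{teo}

\begin{proof}
The first assertion follows from Lemma \ref{induced} and Corollary \ref{cases}(2).

Let $F=\{D=0\}$, and let $\pi$ be any dilation from $\mu_a$ to $\mu_b$. For $t\in F$, Jensen's inequality $\int(y-t)_+\,d\pi_x(y)\ge(x-t)_+$ is an equality for a.e.\ $x$. So $\pi_x$ is carried by $(-\infty,t]$ if $x\le t$, and by $[t,\infty)$ if $x\ge t$. Apply this to a countable dense subset of $F$ containing the endpoints of all components of $F^c$. We find that, for a.e.\ $x$, either $x\in F$ and $\pi_x=\delta_x$, or $\pi_x$ is carried by the closure of the component of $F^c$ that contains $x$. The endpoints that belong to $G$ form a $\mu_b$-null set. Hence, for almost every $(x,y)$ with respect to $d\pi_x(y)\,d\mu_a(x)$,
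\begin{equation}\label{diagonal}
x\in G\ \text{ or }\ y\in G\quad\Longrightarrow\quad x=y .
\end{equation}
If $a=E_\N(wbw^*)$, then \eqref{diagonal} for the induced dilation, together with Lemma \ref{induced}, gives $1_\Delta(a)=w1_\Delta(b)w^*$ for $\Delta\subset G$.

Conversely, suppose that such a $w$ exists; we may assume $w=1$. Then $e=1_G(a)=1_G(b)$ satisfies $ae=be$, and we may assume $e\neq1$. Let $K_x=\frac12(\delta_{x-D(x)}+\delta_{x+D(x)})$ and $\mu'=\int K_x\,d\mu_a(x)$. For all $x,t\in\RR$,
\[
\int(y-t)_+\,dK_x(y)-(x-t)_+=\tfrac12\big(D(x)-|x-t|\big)_+\le D(t).
\]
Thus $\int(y-t)_+\,d\mu'\le\int(y-t)_+\,d\mu_b$ for all $t$. The two measures have the same mean, so there is a dilation $\pi'$ from $\mu'$ to $\mu_b$. Then $\pi_x=\frac12(\pi'_{x-D(x)}+\pi'_{x+D(x)})$ is a dilation from $\mu_a$ to $\mu_b$, and $V_\pi(x)=\RR$ for a.e.\ $x\notin F$. By \eqref{diagonal}, it restricts to a dilation between the distributions of $a(1-e)$ and $b(1-e)$ in $(1-e)\m(1-e)$. This restriction is of countable type, because $F\setminus G$ is countable. Theorem \ref{criterion}(1), applied in that corner, finishes the proof.
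\end{proof}

\section{The tuples that satisfy the Schur-Horn theorem}

In the counterexample of \cite{MR}, an equality of $2$-norms forces a solution to commute with a generator of the masa. We now produce a similar rigidity for every distribution that is not covered by Corollary \ref{cases}.

Let us call a decomposition $\nu=\nu'+\nu''$ into positive measures a \emph{cut} if there are linear coordinates on $\RR^n$ and a point $y^0$ such that, for the lexicographic order, $\nu'$ is carried by $\{y\ge y^0\}$ and $\nu''$ by $\{y\le y^0\}$.

\begin{lem}\label{cut}
Let $c$ be an abelian tuple, let $f$ be a projection commuting with $c$, and put $\nu(\Delta)=\tau(f1_\Delta(c))$. Let $\nu=\nu'+\nu''$ be a cut. If $e\le f$ is a projection with $\tau(e)=\|\nu'\|$ and $\tau(ec)=\int y\,d\nu'$, then $e$ commutes with $c$, and $\tau(e1_\Delta(c))=\nu'(\Delta)$ for every Borel set $\Delta$.
\end{lem}

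\begin{proof}
The measure $\rho(\Delta)=\tau(e1_\Delta(c))$ satisfies $0\le\rho\le\nu$. So $\sigma=\nu'-\rho$ is nonnegative on $\{y>y^0\}$ and nonpositive on $\{y<y^0\}$. By hypothesis $\sigma(\RR^n)=0$ and $\int(y-y^0)\,d\sigma=0$. The first coordinate of this identity reads $\int|y_1-y^0_1|\,d|\sigma|=0$, so $\sigma$ is carried by $\{y_1=y_1^0\}$. The second then reads $\int|y_2-y_2^0|\,d|\sigma|=0$, and so on. Thus $\sigma$ is carried by $\{y^0\}$, and therefore $\sigma=0$. It follows that
\[
f1_{\{y>y^0\}}(c)\le e\le f1_{\{y\ge y^0\}}(c).
\]
The entries of $c$ are scalar on the difference of these two projections, so $e$ commutes with $c$.
\end{proof}

\begin{lem}\label{tree}
Let $\nu$ be a compactly supported probability measure on $\RR^n$ that is neither purely atomic nor carried by a line. There are a Borel set $W$, a number $\kappa>0$, and measures $\nu_s$, indexed by the finite binary words $s$, such that $\nu_\emptyset=\nu$, each $\nu_s=\nu_{s1}+\nu_{s0}$ is a cut, and
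\[
\nu_s(W)\ge\kappa2^{-|s|},\qquad \nu_s(W^c)\ge\kappa2^{-|s|}.
\]
\end{lem}

\begin{proof}
Let $\nu_c\ne0$ be the atomless part of $\nu$. For almost every linear map $T:\RR^n\to\RR^2$, the measure $T_*\nu$ is not carried by a line and $T_*\nu_c$ is atomless. For the first property, follow three noncollinear points of $\supp\nu$. For the second, Fubini's theorem gives $(\nu_c\times\nu_c)\{(y,y'):Ty=Ty'\}=0$ for almost every $T$. Fix such a $T$.

We choose a closed disc $Q\subset\RR^2$ and a measure $\alpha$ as follows. If $T_*\nu_c(L_0)>0$ for some line $L_0$, let $Q$ be disjoint from $L_0$ with $T_*\nu(Q)>0$, and let $\alpha$ be the restriction of $\nu_c$ to $T^{-1}L_0$. If there is no such line, take $Q$ with $0<T_*\nu_c(Q)<\|\nu_c\|$, and let $\alpha$ be the restriction of $\nu_c$ to the complement of $T^{-1}Q$. Put $W=T^{-1}Q$, $\beta=\nu|_W$ and $\gamma=\nu-\alpha-\beta$. In both cases $\alpha$ and $\beta$ are nonzero, $\alpha\le\nu|_{W^c}$, and $T_*\alpha(L)=0$ for every line $L$ that meets $Q$.

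Starting from $\alpha,\beta,\gamma$, we construct $\nu_s=\alpha_s+\beta_s+\gamma_s$ with $\alpha_s\le\alpha$, $\beta_s\le\beta$, $\|\alpha_s\|=2^{-|s|}\|\alpha\|$ and $\|\beta_s\|=2^{-|s|}\|\beta\|$. This will prove the lemma.

Given $\alpha_s,\beta_s,\gamma_s$, the ham sandwich theorem provides a line $L$ such that each open half-plane bounded by $L$ carries at most half of $T_*\alpha_s$ and at most half of $T_*\beta_s$. (This form follows from the one for absolutely continuous measures by mollifying and passing to a limit.) The line $L$ must meet $Q$, so it is $T_*\alpha_s$-null and bisects $T_*\alpha_s$ exactly. Take coordinates in which $T^{-1}L=\{y_1=t\}$. Put $y^0_1=t$, and choose $y^0_2,\dots,y_n^0$ successively as quantiles, so that
\[
\beta_s\{y>y^0\}\le\tfrac12\|\beta_s\|\le\beta_s\{y\ge y^0\}.
\]
Let $\alpha_{s1},\gamma_{s1}$ be the restrictions of $\alpha_s,\gamma_s$ to $\{y>y^0\}$. Let $\beta_{s1}$ be the restriction of $\beta_s$ to this set, plus as much of the atom of $\beta_s$ at $y^0$ as is needed to reach mass $\frac12\|\beta_s\|$. The remainders are $\alpha_{s0},\beta_{s0},\gamma_{s0}$.
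\end{proof}

\begin{teo}\label{dichotomy}
Let $\A\subset\m$ be a masa with separable predual, and let $b$ be an abelian tuple in $\m$.
\begin{enumerate}
\item $E_\A(\overline{\um(b)})=\Omega_\A(b)$ if and only if $\mu_b$ is purely atomic or is carried by a line.
\item $E_\A(\um(b))=\Omega_\A(b)$ if and only if $\mu_b$ is purely atomic.
\end{enumerate}
\end{teo}

\begin{proof}
Sufficiency in both parts follows from Corollary \ref{cases} and Lemma \ref{induced}.

(1) Suppose that $\nu=\mu_b$ is neither purely atomic nor carried by a line, and take $W,\kappa,\nu_s$ from Lemma \ref{tree}. Let $X=\{0,1\}^\NN$, with cylinder sets $[s]$ and fair coin measure $\lambda$. Since $\nu_s=\nu_{s0}+\nu_{s1}$, there is a probability measure on $X\times\RR^n$ giving mass $\nu_s(\Delta)$ to $[s]\times\Delta$. Disintegrate it as $d\pi_x(y)\,dm(x)$. The inequalities
\[
\int_{Y}\pi_x(W)\,dm(x)\ge\kappa\lambda(Y),\qquad \int_Y\pi_x(W^c)\,dm(x)\ge\kappa\lambda(Y)
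\]
hold for cylinders, hence for all Borel sets $Y\subset X$. Therefore
\[
X_1=\{x\in X:\ 0<\pi_x(W)<1,\ m(\{x\})=0\}
\]
has $\lambda(X_1)=1$, and so $m(X_1)>0$.

Take a projection $e\in\A$ of trace $m(X_1)$. Both $\A e$ and $L^\infty(X_1,m)$ are diffuse with separable predual. So we can embed $L^\infty(X,m)$ in $\A$, preserving the trace, in such a way that $L^\infty(X_1,m)=\A e$. Define $a(x)=\int y\,d\pi_x(y)$. By Jensen's inequality, $a\in\Omega_\A(b)$.

Suppose that $a=E_\A(c)$ with $c\in\overline{\um(b)}$. The projections $e_s=1_{[s]}$ satisfy $\tau(e_s)=\|\nu_s\|$ and $\tau(e_sc)=\tau(e_sa)=\int y\,d\nu_s$. By Lemma \ref{cut} and induction on $|s|$, each $e_s$ commutes with $c$ and $\tau(e_s1_\Delta(c))=\nu_s(\Delta)$. Hence $c$ commutes with $L^\infty(X,m)$, and the expectation of $1_W(c)$ onto this algebra is the function $x\mapsto\pi_x(W)$. But $1_W(c)e$ commutes with $\A$, so it is a projection in $\A e=L^\infty(X_1,m)$. This forces $\pi_x(W)\in\{0,1\}$ a.e.\ on $X_1$, a contradiction.

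(2) Let $H$ be the complement of the set of atoms of $\mu_b$, and suppose $\mu_b(H)>0$. There is a tuple $a$ in $\A$ with distribution $\mu_b$ such that $e=1_H(a)$ satisfies $W^*(a)e=\A e$. Composing it with a two-to-one measure preserving map of the spectrum of $\A e$, we get a tuple $a'$ with the same distribution, with $1_H(a')=e$ and $W^*(a')e\ne\A e$. Only the first of these two algebras is maximal abelian in $e\m e$, so $a$ and $a'$ are not unitarily equivalent. Both belong to $\Omega_\A(b)$. If $a=E_\A(ubu^*)$, then $\|a\|_2=\|ubu^*\|_2$ gives $a=ubu^*$, and similarly for $a'$. So they cannot both belong to $E_\A(\um(b))$.
\end{proof}

If $\A\subset\N$ and $E_\N(c)=a$ lies in $\A$, then $E_\A(c)=a$. Consequently the theorem remains true, with inclusions $\supset$ in place of the equalities, for every $\N$ of uniform infinite index that contains such a masa. By \cite{popa81}, this covers the irreducible subfactors of infinite index of separable II$_1$ factors.

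\section{Diagonals of normal operators}

A normal operator is the same thing as an abelian pair. We show that for pairs the condition in Theorem \ref{criterion}(2) is optimal. We need the following result of De March and Touzi.

\begin{teo}[{\cite[Theorem 2.1]{DT}}]\label{paving}
Let $\mu,\nu$ be probability measures on $\RR^n$ with finite first moments, and suppose that there is a dilation from $\mu$ to $\nu$. Then there is such a dilation $\hat\pi$ with the following properties, where $I(x)$ denotes the relative interior of the closed convex hull of $\supp\hat\pi_x$.
\begin{enumerate}
\item For $x$ outside a $\mu$-null set, $x\in I(x)$, and any two of these sets $I(x)$ are equal or disjoint.
\item For every dilation $\pi$ from $\mu$ to $\nu$, the measure $\pi_x$ is carried by $\overline{I(x)}$ for $\mu$-a.e.\ $x$.
\end{enumerate}
\end{teo}

The hypothesis on $\A$ in the next theorem is satisfied by the generator masa of the free group factor $L(\mathbb F_2)$ \cite{popa83}.

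\begin{teo}\label{normal}
Let $\A\subset\m$ be a masa such that $\A_0'\cap\m=\A$ for every diffuse subalgebra $\A_0\subset\A$. Let $a$ and $b$ be abelian pairs in $\A$ and $\m$ respectively. Then $a\in E_\A(\overline{\um(b)})$ if and only if there is an admissible dilation from $\mu_a$ to $\mu_b$.
\end{teo}

\begin{proof}
Sufficiency is Theorem \ref{criterion}(2). For necessity we may assume that $a=E_\A(b)$. Let $\pi$ be the induced dilation, $S=\{x:\pi_x=\delta_x\}$ and $e=1_S(a)$. Lemma \ref{induced} gives $eb=ea$, so $e$ commutes with $b$. If $e=1$ we are done. Otherwise apply Theorem \ref{paving} to the normalizations of $\mu_a|_{S^c}$ and $\int_{S^c}\pi_x\,d\mu_a(x)$. It is enough to prove that $\hat\pi$ is of countable type, since we can then extend it by $\delta_x$ on $S$.

Let $X\subset S^c$ be a Borel set of full measure in $S^c$ on which both properties in Theorem \ref{paving} hold, the second one for $\pi$, and on which $I(x)$ is bounded. For $x\in X$ the set $I(x)$ is not a point. So it is either one of countably many open convex sets $I_1,I_2,\dots$, or an open segment spanning a line $L(x)$. Let $X_1$ be the set of $x\in X$ of the second kind. For a Borel set $Z$ of lines, put
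\[
e_Z=1_{\{x\in X_1:\,L(x)\in Z\}}(a).
\]
Let $\mathcal L$ be the set of lines $L$ such that $e_{\{L\}}\ne0$, or such that $L$ contains a nontrivial segment of the boundary of some $I_k$. This set is countable, and we must show that $p=e_{\mathcal L^c}$ is zero.

\emph{Step 1: if $f_k=1_{X\cap I_k}(a)$, then $p\,b\,f_k=0$.} Let $x\in X_1$ with $L(x)\notin\mathcal L$. If $\overline{I(x)}\cap\overline{I_k}$ contained two points, the open segment between them would lie in $I(x)$. It would then miss $I_k$ and lie in its boundary, which is excluded. So the restriction of $\pi_x$ to $\overline{I_k}$ is a multiple of a point mass $\delta_{\theta(x)}$. We can take $\theta$ bounded and Borel, namely the barycenter of that restriction when it is nonzero, and $0$ elsewhere. With $q=1_{\overline{I_k}}(b)$, Lemma \ref{induced} gives $p\,b\,q=\theta(a)\,p\,q$ and $qf_k=f_k$. Hence $p\,b\,f_k=\theta(a)\,pf_k=0$.

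\emph{Step 2: if $Z\cap Z'=\emptyset$, then $e_Z\,b\,e_{Z'}=0$.} By inner regularity we may assume that $Z$ and $Z'$ are compact. Choose unit vectors $\ell(x)=(\ell_0(x),\ell_1(x),\ell_2(x))$, Borel in $x\in X_1$, with $L(x)=\{y:\ell_0(x)+\ell_1(x)y_1+\ell_2(x)y_2=0\}$. Put $\ell=0$ off $X_1$, and $b_0=1$. Since $\pi_x$ is carried by $L(x)$, Lemma \ref{induced} gives
\begin{equation}\label{lines}
\sum_{j=0}^2\ell_j(a)b_j=0=\sum_{j=0}^2b_j\ell_j(a).
\end{equation}
Let $\lambda_j$ and $\rho_j$ be left and right multiplication by $\ell_j(a)$ on $e_ZL^2(\m)e_{Z'}$. These are commuting selfadjoint operators. Their cross product $\omega=\lambda\times\rho$ has $\sum_j\omega_j^2$ invertible, because $Z$ and $Z'$ are disjoint and compact.

The vectors $m_{jk}=e_Zb_jb_ke_{Z'}$ satisfy $m_{jk}=m_{kj}$ and $m_{00}=0$. By \eqref{lines}, $\sum_j\lambda_jm_{jk}=\sum_j\rho_jm_{jk}=0$. Thus the cross product of $\omega$ with each column of $(m_{jk})$ vanishes; that is, $\omega_jm_{lk}=\omega_lm_{jk}$ for all $j,k,l$. Using this relation and the symmetry of $m$,
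\[
\omega_0^2m_{jj}=\omega_j\omega_0m_{j0}=\omega_j^2m_{00}=0,
\]
so $\omega_0m_{jj}=0$. Then
\[
\omega_j^2m_{0k}=\omega_0\omega_jm_{kj}=\omega_k\omega_0m_{jj}=0 .
\]
Summing over $j$ we get $m_{0k}=0$, as claimed.

For $Z\subset\mathcal L^c$ we have $1-e_Z=e+\sum_kf_k+e_{Z^c}$. So the two steps show that $e_Z$ commutes with $b$. If $p\ne0$, these projections $e_Z$ generate a diffuse subalgebra of $\A p$, and together with $\A(1-p)$ they generate a diffuse subalgebra of $\A$ that commutes with $pb$. By hypothesis the entries of $pb$ lie in $\A$, so $pb=pa$. By Lemma \ref{induced} this means $p\le e$. Since $pe=0$, we conclude that $p=0$.
\end{proof}

\begin{cor}
Let $\mu,\nu$ be compactly supported probability measures on the plane. The following are equivalent.
\begin{enumerate}
\item For every masa $\A$ in every II$_1$ factor $\m$, and all normal $a\in\A$ and $b\in\m$ with distributions $\mu$ and $\nu$, we have $a\in E_\A(\overline{\um(b)})$.
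\item There is an admissible dilation from $\mu$ to $\nu$.
\end{enumerate}
\end{cor}

Theorem \ref{dichotomy} decides, for every $n$, when majorization describes all the diagonals of $b$. When it does not, we have identified the individual diagonals only for $n=2$ and for the masas of Theorem \ref{normal}. We close with two observations about $n=3$.

First, admissibility is no longer necessary, whatever the masa. Let $e\in\A$ have trace $\frac12$, let $z$ be a Haar unitary of $\A e$, and let $w^*w=e$, $ww^*=1-e$. By Corollary \ref{orth}, applied in $(1-e)\m(1-e)$, we can choose $w$ so that $E_\A(wzw^*)=0$. With $v=z+wzw^*$, the abelian triple $b=(\re v,\im v,w+w^*)$ has diagonal $a=(\re z,\im z,0)$. Now $\mu_b$ is carried by $\{(\zeta,\pm1):|\zeta|=1\}$. Every dilation from $\mu_a$ to $\mu_b$ must therefore split almost every point $(\zeta,0)$, $|\zeta|=1$, between $(\zeta,1)$ and $(\zeta,-1)$, and so it is not admissible.

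Second, a description of the diagonals of triples for all masas would solve the Schur-Horn problem for normal matrices, which remains open (see \cite{KS}). Indeed, let $x$ be a selfadjoint generator of a masa $\A_0$ in a II$_1$ factor $\m_0$, and let $\A=\mathcal D\otimes\A_0\subset M_k(\CC)\otimes\m_0=\m$, with $\mathcal D$ the diagonal matrices. Let $\alpha$ and $\beta$ be abelian pairs in $\mathcal D$ and $M_k(\CC)$. If $c$ is in the closed orbit of $(1\otimes x,\beta\otimes1)$ and $E_\A(c)=(1\otimes x,\alpha\otimes1)$, then comparing $2$-norms gives $c_1=1\otimes x$. Hence $c_2,c_3\in M_k(\CC)\otimes\A_0$, and almost every fiber of this pair is a unitary conjugate of $\beta$ with diagonal $\alpha$. Conversely, any such conjugate of $\beta$ gives a solution $c$.

\end{document}
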